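\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
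\newtheorem{claim}{Claim}

\title{Optimal stability in the Flanders theorem over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a division algebra $\D$ of finite dimension $d$ over a field $\F$, whose center has dimension $e$, and integers $n\geq p>r\geq 2$. We determine the greatest dimension of an $\F$-affine subspace of $\Mat_{n,p}(\D)$ that consists of matrices of rank at most $r$ and lies in no compression space of rank $r$. It equals $dn(r-2)+d+2e$ if $\#\F\geq 4$, it equals $dn(r-2)+3d+1$ if $\#\F=3$, and it equals $dn(r-1)+d+1$ if $\#\F=2$. We classify the extremal spaces when $\#\F\geq 4$, apart from one set of parameters over $\F_4$. For $d>1$, inclusion in a compression space was previously known at the maximal dimension $dnr$.
\end{abstract}

\noindent\emph{AMS Classification:} 15A03, 15A30, 16K20.

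\vskip 2mm
\noindent\emph{Keywords:} Bounded rank spaces, Flanders's theorem, Compression space, Division ring, Finite field.

\section{Introduction}

In all that follows, $\D$ is a division ring with center $\calZ$, and $\F$ is a subfield of $\calZ$ for which $d:=[\D:\F]$ is finite. We put $e:=[\calZ:\F]$. The set $\Mat_{n,p}(\D)$ of $n\times p$ matrices is regarded as an $\F$-vector space, and its elements as linear maps $\D^p\to\D^n$ of right $\D$-vector spaces. The matrix units are written $E_{i,j}$.

A set $\calS\subset\Mat_{n,p}(\D)$ is \textbf{equivalent} to each set $P\calS P'$ with $P$ and $P'$ invertible. It is a \textbf{rank-$\overline r$} set if none of its elements has rank greater than $r$. It is \textbf{$r$-decomposable} if there are $\D$-subspaces $G\subset\D^p$ and $H\subset\D^n$ such that
$$\codim G+\dim H\leq r\quad\text{and}\quad \forall M\in\calS,\ MG\subset H.$$
Let $\calR(s,t)$ be the \textbf{compression space} of the matrices whose lower-right $(n-s)\times(p-t)$ block is zero. For $r\leq\min(n,p)$, the $r$-decomposable sets are those that are equivalent to a subset of some $\calR(s,r-s)$.

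Our starting point is the following result. It extends theorems of Dieudonn\'e \cite{Dieudonne}, Flanders \cite{Flanders} and Meshulam \cite{Meshulam} on fields, and one of \v{S}emrl \cite{Semrl} on central simple algebras.

\begin{theo}[de Seguins Pazzis \cite{dSPskew}]\label{source}
Let $n\geq p\geq r$, and let $\calV$ be a rank-$\overline r$ $\F$-affine subspace of $\Mat_{n,p}(\D)$. Then $\dim_\F\calV\leq dnr$. Unless $(n,p,r,\#\D)=(2,2,1,2)$, equality forces $\calV$ to be equivalent to $\calR(0,r)$ or, when $n=p$, to $\calR(r,0)$.
\end{theo}

How far below $dnr$ does the dimension still force $r$-decomposability? The question has been studied at length for $\D=\F$, beginning with Atkinson and Lloyd \cite{ALlarge} and Beasley \cite{Beasley}. By the work of de Seguins Pazzis \cite{dSPclass,dSPrev}, a dimension greater than $n(r-1)+p-r+1$ suffices for affine spaces, and slightly less is needed if $\#\F>2$. For linear spaces and $\#\F\geq4$, a dimension greater than $n(r-2)+2(p-r)+1$ suffices, and this is optimal if $p=r+1$. Over large fields, and for $r$ at most of the order of $\sqrt p$, Atkinson and Lloyd \cite{ALprim} found the exact threshold $n(r-2)+3$. For $d>1$ we know of no earlier answer beyond Theorem \ref{source}, although a dual form of Atkinson's theorem on primitive spaces has been carried over to division algebras in \cite{dSPunits}.

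We answer the question for all $\D,\F,n,p,r$. Let us first describe the extremal examples. Write
$$A(x,y,z):=\begin{bmatrix}0&z&x\\-z&0&y\\-x&-y&0\end{bmatrix},$$
and let $\Alt_3(\E)$ be the set of these matrices with $x,y,z$ in a subring $\E$ of $\D$. If $x,y,z$ commute pairwise, they lie in a field, so $A(x,y,z)$ is singular. Hence
$$\calA:=\{A(x,y,z)\mid x\in\D,\ y\in\calZ,\ z\in\calZ\}$$
is a rank-$\overline2$ space, of dimension $d+2e$. The substitution of commuting entries into alternating matrices appears in the work of Huang and Landsberg \cite{HL}, whose example (III) is the analogue of $\calA$ for the ring $\Mat_2(\mathbb C)$.

If $\F=\{a_1,\dots,a_q\}$ is finite, let $\calU_q$ be the set of upper-triangular matrices of $\Mat_q(\D)$ with diagonal $(x+a_1,\dots,x+a_q)$ for some $x\in\F$. It is an affine space of singular matrices, of dimension $d\binom q2+1$. For $d=1$ and $q\leq3$ it appears in \cite{dSPrev}.

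Finally, given $\calW\subset\Mat_m(\D)$ with $m\leq r+1\leq\min(n,p)$, let $\calW^{(n,p,r)}$ be the set of $n\times p$ matrices whose upper-left $m\times m$ block lies in $\calW$, whose last $r+1-m$ columns are arbitrary, and whose other entries are zero.

\begin{theo}\label{main}
Let $n\geq p>r\geq2$. The greatest dimension of a rank-$\overline r$ $\F$-affine subspace of $\Mat_{n,p}(\D)$ that is not $r$-decomposable is
$$\begin{cases}
dn(r-2)+d+2e&\text{if $\#\F\geq4$,}\\
dn(r-2)+3d+1&\text{if $\#\F=3$,}\\
dn(r-1)+d+1&\text{if $\#\F=2$.}
\end{cases}$$
It is attained by $\calA^{(n,p,r)}$, $\calU_3^{(n,p,r)}$ and $\calU_2^{(n,p,r)}$, respectively.
\end{theo}

\begin{theo}\label{equality}
Assume in addition that $\#\F\geq4$ and $(n,p,r,\#\D)\neq(4,4,3,4)$. Up to equivalence, the spaces that attain the maximum in Theorem \ref{main} are the spaces $\calW^{(n,p,r)}$ and, if $n=p$, their transposes, where:
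\begin{enumerate}[(a)]
\item either $\calW=\calA$;
\item or $[\D:\calZ]=4$ and $\calW=\Alt_3(\E)$ for a quadratic extension $\E\subset\D$ of $\calZ$.
\end{enumerate}
\end{theo}

If $\D$ is non-commutative then $\F$ is infinite, so both theorems apply without exception. In that case the threshold is strictly smaller than the value $d(n(r-2)+3)$ that fields would suggest.

The assumption $n\geq p$ is harmless. Indeed, transposition, seen as a map from $\Mat_{n,p}(\D)$ to $\Mat_{p,n}(\D^{\mathrm{op}})$, preserves rank, equivalence and $r$-decomposability. Whenever we argue by transposition, this passage to the opposite ring is understood.

Over a finite field, a bound on the rank can be lost by extending scalars. We determine exactly up to which dimension this happens.

\begin{theo}\label{finite}
Assume that $q:=\#\F$ is finite, and let $\K$ be an algebraic closure of the field $\D$. Let $n\geq p>r\geq1$, and let $\calV$ be a rank-$\overline r$ $\F$-affine subspace of $\Mat_{n,p}(\D)$ whose $\K$-linear span contains a matrix of rank greater than $r$. Then $q\leq r+1$ and
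$$\dim_\F\calV\leq dn(r+1-q)+d\binom q2+1.$$
Equality holds for $\calU_q^{(n,p,r)}$.
\end{theo}

Here is a consequence for additive groups of matrices.

\begin{cor}\label{groups}
Let $\D$ be a finite field of odd cardinality $Q>3$, and let $n\geq p>r\geq2$. The greatest cardinality of a rank-$\overline r$ additive subgroup of $\Mat_{n,p}(\D)$ that is not $r$-decomposable is $Q^{n(r-2)+3}$.
\end{cor}

Two questions are not settled here. We do not classify the extremal spaces in the cases excluded from Theorem \ref{equality}. Moreover, the spaces $\calU_q$ are not linear, and for $\#\F=2$ or $\#\D=3$ we do not determine the maximum among linear subspaces alone.

For infinite $\F$, we delete rows and columns, as in \cite{ALprim,dSPskew,dSPrev}, until a primitive space is reached. The main steps are a classification in rank $2$ and a commutator argument in higher rank. For finite $\F$, we turn the vanishing of the minors into a closed condition over $\K$ and apply Borel's fixed point theorem, a tool that Draisma, Kraft and Kuttler \cite{DKK} used for nilpotent spaces. Section \ref{basic} contains these ingredients, and Section \ref{proofs} assembles them.

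\section{Basic results}\label{basic}

\subsection{Sets that are not $r$-decomposable}

The first lemma rests on a submodularity argument that is standard in the study of compression spaces (compare \cite{IKQS}).

\begin{lemma}\label{restrict}
Let $\calS\subset\Mat_{n,p}(\D)$ be a set that is not $r$-decomposable.
\begin{enumerate}[(a)]
\item If $p\geq r+2$, then the restriction of $\calS$ to some hyperplane of $\D^p$ is not $r$-decomposable.
\item If $\D$ is finite, then $\calS$ is not $r$-decomposable over an algebraic closure $\K$ of $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subspace $G$ of $\D^p$, put $\calS G:=\sum_{M\in\calS}MG$ and $c(G):=\codim G+\dim\calS G$. By assumption $\min c\geq r+1$. Since
$$c(G+G')+c(G\cap G')\leq c(G)+c(G'),$$
the subspaces that minimize $c$ are closed under intersection. Let $G_0$ be the least of them.

Restricting to a hyperplane $H$ replaces $c(G)$ with $c(G)-1$ for $G\subset H$. If $\min c\geq r+2$, any $H$ proves (a). Otherwise $c(G_0)=r+1<p=c(\{0\})$, so $G_0\neq\{0\}$, and any $H$ that does not include $G_0$ will do.

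For (b), form $G_0$ over $\K$. By uniqueness, $G_0$ and $\calS G_0$ are stable under $\operatorname{Gal}(\K/\D)$, hence defined over $\D$. Therefore $c(G_0)\geq r+1$.
\end{proof}

\begin{lemma}\label{examples}
Let $\calW$ be either $\calU_q$ or a set of singular $3\times3$ matrices that includes $\Alt_3(\F)$. Then $\calW^{(n,p,r)}$ is a rank-$\overline r$ set that is not $r$-decomposable.
\end{lemma}

\begin{proof}
The rank bound is clear. Let $m$ be the size of the matrices of $\calW$. Then $\calW$ is not $(m-1)$-decomposable. For $\calU_q$, this holds because $I_q$ is a difference of two of its elements. For $\Alt_3(\F)$, it holds because $\Alt_3(\F)G$ has dimension at least $2$ when $G\neq\{0\}$, and dimension $3$ when $G=\D^3$.

Suppose that $\calW^{(n,p,r)}$ maps $G$ into $H$, with $\codim G+\dim H\leq r$. As $H\neq\D^n$, the last $r+1-m$ coordinates vanish on $G$. Projecting $G$ and $H$ onto the first $m$ coordinates then shows that $\calW$ is $(m-1)$-decomposable, a contradiction.
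\end{proof}

\subsection{The Flanders--Atkinson identities}\label{FAsection}

\emph{In Sections \ref{FAsection} to \ref{primsection}, we assume that $\F$ is infinite and that $\F=\calZ$.}

We give $\F$-vector spaces their Zariski topology, in which every non-empty open set is dense. The rank of a matrix as an $\F$-linear map is $d$ times its rank over $\D$, so a lower bound on the rank is an open condition. Put $J_r:=E_{1,1}+\dots+E_{r,r}$. The next lemma is classical over fields \cite{Flanders,Atkinson}, and its proof carries over.

\begin{lemma}\label{FA}
Let $V$ be a rank-$\overline r$ linear subspace of $\Mat_{n,p}(\D)$. If $J_r\in V$, then every $M\in V$ has the form
$$M=\begin{bmatrix}K(M)&C(M)\\B(M)&0\end{bmatrix},\qquad K(M)\in\Mat_r(\D),$$
with
\begin{equation}\label{identities}
B(M)C(M)=0\quad\text{and}\quad B(M)K(M)C(M)=0.
\end{equation}
In any case, $M(\Ker A)\subset\im A$ for all $M,A\in V$ with $\rk A=r$.
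\end{lemma}

\begin{proof}
Let $K,B,C$ be the blocks of $M$ as above, and let $R$ be its lower-right block. For all but finitely many $t\in\F$, the matrix $I_r+tK$ is invertible, and then $\rk(J_r+tM)\leq r$ gives $tR=t^2B(I_r+tK)^{-1}C$. The $\F$-coordinates of both sides are rational functions of $t$. Expanding them at $0$ yields $R=0$, $BC=0$ and $BKC=0$. The last statement follows by reducing $A$ to $J_r$.
\end{proof}

\begin{cor}\label{rankone}
Every rank-$\overline1$ linear space $V$ is $1$-decomposable.
\end{cor}

\begin{proof}
We may assume that $J_1\in V$. By \eqref{identities}, $V$ is the union of its subspaces $\Ker B$ and $\Ker C$, so it equals one of them.
\end{proof}

\subsection{On rank-$\overline2$ spaces}

For $v\in\F^3$, let $A_v\in\Alt_3(\F)$ be the matrix of the cross product by $v$. If $v\neq0$, then over $\D$ we have $\Ker A_v=v\D$ and $\im A_v=\{w\in\D^3\mid v^Tw=0\}$. These images have intersection $\{0\}$.

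\begin{prop}\label{ranktwo}
Let $V$ be a rank-$\overline2$ linear subspace of $\Mat_{n,p}(\D)$ that is not $2$-decomposable. Then $V$ is equivalent to $W^{(n,p,2)}$ for a linear space $W$ such that $\Alt_3(\F)\subset W\subset\Alt_3(\D)$ and the entries of each matrix of $W$ commute pairwise.
\end{prop}

\begin{proof}
Necessarily $n,p\geq3$. We use induction on $n+p$, starting with $n=p=3$. By Corollary \ref{rankone} we may assume that $J_2\in V$. Neither $B$ nor $C$ vanishes identically, since $V$ is not $2$-decomposable. On the dense set where both are non-zero, \eqref{identities} shows that $\Ker B(M)=C(M)\D$ and that this line is stable under $K(M)$. If $C(V)$ lay in a line $Y$ of $\D^2$, then by density $V$ would map $Y\times\D$ into $Y\times\{0\}$, and it would be $2$-decomposable.

Hence there are $M_1,M_2\in V$ such that $B(M_1)\neq0$ and $(C(M_1),C(M_2))$ is a basis of $\D^2$. After a conjugation that fixes $J_2$, it is the standard basis. Applying $BC=0$ to $M_1$, $M_2$ and $M_1+M_2$, and scaling the last row, we obtain $B(M_1)=[\,0\ \ 1\,]$ and $B(M_2)=[\,-1\ \ 0\,]$.

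Adding multiples of the last row and column to the other ones replaces $K$ with $K+aB+Cb$, for an arbitrary column $a$ and an arbitrary row $b$, and leaves $J_2$, $B$ and $C$ unchanged. This adds $(b_1,a_2)$ to the diagonal of $K(M_1)$ and $(-a_1,b_2)$ to that of $K(M_2)$, so we can make both diagonals zero. For $M=sM_1+tM_2$ with $s,t\in\F$, the identity $BKC=0$ now reads
$$s^2K(M)_{2,1}-t^2K(M)_{1,2}=0.$$
Comparing coefficients in $s,t$ gives $K(M_1)=K(M_2)=0$. Replacing the first two columns $(c_1,c_2)$ with $(-c_2,c_1)$ turns $sM_1+tM_2+uJ_2$ into $A(s,t,u)$. Thus we may assume that $\Alt_3(\F)\subset V$.

Lemma \ref{FA}, applied at $A_v$, gives $v^TMv=0$ for all $M\in V$ and $v\in\F^3$. So $V\subset\Alt_3(\D)$. For $A(x,y,z)\in V$, the identity $BC=0$, written before the last change of columns, is $xy=yx$. By permuting rows and columns simultaneously, we see that $z$ also commutes with $x$ and $y$.

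Now let $n+p>6$. By transposition we may assume that $p\geq4$. By Lemma \ref{restrict} and induction, we may assume that deleting the last column maps $V$ onto $W^{(n,p-1,2)}$, with $W$ as required. Let $M\in V$ have upper-left block $N\in W$ and last column $c$. If $N\neq0$, then $\rk N=2$, so $c\in\im N\times\{0\}$. If $N=0$, then for each $v\neq 0$ the matrix $M$ is a difference of two elements of $V$ with block $A_v$. Then $c\in\im A_v\times\{0\}$ for all such $v$, and $c=0$.

It follows that $c=(\Phi(N),0)$ for an $\F$-linear map $\Phi:W\to\D^3$ with $\Phi(N)\in\im N$ (a range-compatible map, in the language of \cite{dSPskew}). The $\F$-bilinear map $(w,v)\mapsto w^T\Phi(A_v)$ on $\F^3\times\F^3$ is alternating. Hence it equals $(w\times v)^Tu=w^TA_vu$ for some $u\in\D^3$. A column operation replaces $\Phi(N)$ with $\Phi(N)-Nu$, after which $\Phi$ vanishes on $\Alt_3(\F)$. The last statement of Lemma \ref{FA} then gives $\Phi(W)\subset\im A_v$ for all $v\neq0$. Thus $\Phi=0$.
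\end{proof}

We need the following special case of a theorem of Bre\v{s}ar on prime rings \cite{Bresar}: if $f:\D\to\D$ is additive and $f(x)x=xf(x)$ for all $x$, then there exists $\lambda\in\calZ$ such that $f(x)-\lambda x\in\calZ$ for all $x$.

\begin{prop}\label{triples}
A space $W$ as in Proposition \ref{ranktwo} has dimension at most $d+2$. If equality holds, then either $W$ is equivalent to $\calA$, or $d=4$ and $W=\Alt_3(\E)$ for a quadratic extension $\E\subset\D$ of $\F$.
\end{prop}

\begin{proof}
Let $T:=\{(x,y,z)\mid A(x,y,z)\in W\}$. The case $T=\F^3$ is clear. Otherwise we may assume that the space $X$ of first coordinates of $T$ differs from $\F$. It generates a division subalgebra $\E$ of dimension $m\geq2$. By the double centralizer theorem, the centralizer $\E'$ of $\E$ has dimension $d/m$, and $\E''=\E$.

Let $T_0$ consist of the triples $(0,y_0,z_0)$ of $T$. For such a triple and any $(x,y,z)\in T$, the element $x$ commutes with $y$, $y+y_0$, $z$ and $z+z_0$. Hence $T_0\subset\{0\}\times\E'\times\E'$, and
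$$\dim_\F T\leq m+\frac{2d}m=d+2-(m-2)\Bigl(\frac dm-1\Bigr)\leq d+2.$$
Assume equality. Then $X=\E$, $T_0=\{0\}\times\E'\times\E'$, and $m\in\{2,d\}$.

Let $m=2$. Then $\E$ is commutative, and so is $\E'$ because $T_0$ consists of commuting triples. Thus $\E\subset\E'\subset\E''=\E$, and $d=4$. Adding elements of $T_0$ to a triple $(x,y,z)\in T$ shows that $y$ and $z$ centralize $\E$. Therefore $T=\E^3$.

Let $m=d$. Choose $\F$-linear maps $f,g$ such that $(x,f(x),g(x))\in T$ for all $x\in\D$. Bre\v{s}ar's theorem gives $T=\F^3+\D\,(1,\lambda,\mu)$ with $\lambda,\mu\in\F$. All the non-zero matrices of $\Alt_3(\F)$ are congruent under $\GL_3(\F)$, so $W$ is congruent to $\Alt_3(\F)+\D\,A(1,0,0)=\calA$.
\end{proof}

\subsection{On the dimension of primitive spaces}\label{primsection}

We use the notion of primitivity from \cite{ALprim}, except that we allow zero rows and columns.

\begin{Def}
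A rank-$\overline r$ linear subspace $V$ of $\Mat_{n,p}(\D)$, with $n,p>r$, is \textbf{primitive} if it does not become a rank-$\overline{r-1}$ space by restriction to a hyperplane $H$ of $\D^p$, nor by reduction modulo a line $Y$ of $\D^n$.
\end{Def}

Thus, in a primitive space, the rank $r$ matrices with $\Ker M\not\subset H$ form a non-empty open set for each $H$, and so do those with $Y\not\subset\im M$ for each $Y$.

\begin{lemma}\label{primlemma}
Let $V$ be a primitive rank-$\overline r$ subspace of $\Mat_{n,p}(\D)$.
\begin{enumerate}[(a)]
\item The kernels of the rank $r$ matrices in any non-empty open subset of $V$ span $\D^p$.
\item No matrix of $V$ has rank $1$.
\item For every $2$-dimensional subspace $\Pi$ of $\D^n$, the space $\{N\in V\mid\im N\subset\Pi\}$ has dimension at most $d(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Non-empty open sets meet, so no hyperplane includes all the kernels in (a). If $N\in V$ had rank $1$, we could find $A\in V$ of rank $r$ with $\Ker A\not\subset\Ker N$ and $\im N\not\subset\im A$, against Lemma \ref{FA}. This proves (b).

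By (a), there are independent vectors $x_1,\dots,x_{p-1}$ and rank $r$ matrices $M_i\in V$ such that $M_ix_i=0$ and $\Pi\not\subset\im M_i$. By (b), the map $N\mapsto(Nx_i)_i$ is injective on $V$. If $\im N\subset\Pi$, then $Nx_i$ lies in $\Pi\cap\im M_i$, whose $\F$-dimension is at most $d$. This proves (c).
\end{proof}

\begin{prop}\label{primbound}
Let $r\geq3$. Every primitive rank-$\overline r$ subspace $V$ of $\Mat_{r+1}(\D)$ satisfies
$$\dim_\F V<d(r+1)(r-2)+d+2.$$
\end{prop}

\begin{proof}
Suppose instead that $\dim_\F V\geq d(r^2-r-1)+2$.

Let $A\in V$ have rank $r$ and kernel $x\D$. The matrices that annihilate $x$ form the space $\Mat_{r+1}(\D)A$. So the $\F$-linear map $(N,P)\mapsto N+PA$ on $V\times\Mat_{r+1}(\D)$ has rank $\dim_\F Vx+dr(r+1)$, where $Vx=\{Nx\mid N\in V\}$. Hence the inequality $r\dim_\F Vx\geq\dim_\F V$ is an open condition on $A$. It holds for some $A$: by Lemma \ref{primlemma} there are $r$ independent such vectors $x_1,\dots,x_r$, and $V$ embeds into $Vx_1\times\dots\times Vx_r$.

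Choose $A$ that satisfies both this condition and its transpose, and reduce it to $J_r$. With the notation of Lemma \ref{FA},
\begin{equation}\label{large}
\min\bigl(\dim_\F B(V),\dim_\F C(V)\bigr)\geq d(r-1)-\frac{d-2}r.
\end{equation}
By \eqref{identities}, the $\F$-bilinear map $\beta(M,N):=B(M)C(N)\in\D$ is alternating.

\begin{claim}\label{commutator}
Let $M,N\in V$ and $\lambda,\mu\in\D$. If $C(M)\lambda$ and $C(N)\mu$ belong to $C(V)$ and $\lambda\mu\neq\mu\lambda$, then $\beta(M,N)=0$.
\end{claim}

Write $C(M)\lambda=C(M')$ and $C(N)\mu=C(N')$. For all $X\in V$ we have $\beta(X,N')=\beta(X,N)\mu$ and, by skew-symmetry, $\beta(M',X)=\beta(M,X)\lambda$. Applying these rules in both orders gives
$$\beta(M,N)\lambda\mu=\beta(M',N')=\beta(M,N)\mu\lambda,$$
and the claim follows.

\begin{claim}\label{spanning}
The right $\D$-span of $C(V)$ and the left $\D$-span of $B(V)$ have dimension $r$.
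\end{claim}

For $d=1$ this follows from \eqref{large}. Let $d>1$. The right-hand side of \eqref{large} exceeds $d(r-1)-d/3$, so both spans have dimension at least $r-1$. Suppose that one of them has dimension $r-1$; by transposition, let it be the first. Then $C(V)$ has $\F$-codimension less than $d/3$ in it. So, for each $M\in V$, the space
$$\Lambda_M:=\{\lambda\in\D\mid C(M)\lambda\in C(V)\}$$
has dimension greater than $2d/3$. Given $M,N\in V$, we can therefore pick a non-central $\lambda\in\Lambda_M$. Its centralizer has dimension at most $d/2$, so it does not include $\Lambda_N$. By Claim \ref{commutator}, $\beta(M,N)=0$. The two spans are thus orthogonal, whence $2(r-1)\leq r$. This contradiction proves Claim \ref{spanning}.

\vskip 2mm
Consequently $\Ker B$ and $\Ker C$ both equal the radical $V_0$ of $\beta$. For $N\in V_0$ and $M\in V$, applying \eqref{identities} to $M$ and $M+N$ gives $B(M)K(N)C(M)=0$. Choose $M_1,\dots,M_r\in V$ such that the $B(M_i)$ form a basis and the $C(M_i)$ form a basis; these are two non-empty open conditions on $V^r$. Then
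$$N\longmapsto\bigl(B(M_i)K(N)C(M_j)\bigr)_{i,j}$$
embeds $V_0$ into the skew-symmetric matrices of $\Mat_r(\D)$ with zero diagonal. Therefore
$$d(r^2-r-1)+2\leq\dim_\F V\leq\dim_\F C(V)+d\binom r2\leq d\binom{r+1}2.$$
This forces $r=3$, $d>1$ and $\dim_\F C(V)>2d$.

Take non-commuting $\lambda,\mu\in\D$. Put $V_\lambda:=\{M\in V\mid C(M)\lambda\in C(V)\}$, and define $V_\mu$ likewise. The space $V_\lambda/V_0$ is isomorphic to $C(V)\cap C(V)\lambda^{-1}$, so its dimension exceeds $2d+2d-3d=d$. The same holds for $V_\mu/V_0$. Hence the $\D$-spans of $B(V_\lambda)$ and $C(V_\mu)$ have dimension at least $2$. By Claim \ref{commutator} they are orthogonal, which is impossible since $r=3$.
\end{proof}

\subsection{Minors that lie in a Frobenius power}

Let $\K$ be an algebraically closed field of positive characteristic, and let $Q>1$ be a power of that characteristic.

\begin{Def}
A polynomial on a $\K$-vector space is \textbf{$Q$-null} if it lies in the ideal generated by the $Q$-th powers of the linear forms.
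\end{Def}

In any linear coordinates $t_1,\dots,t_s$, this ideal is $(t_1^Q,\dots,t_s^Q)$. So a polynomial is $Q$-null if and only if each of its monomials has an exponent at least $Q$. The property passes to subspaces.

Given $n\geq p>r$, we put
$$g(z):=n(r+1-z)+\binom z2.$$
Since $g(z+1)-g(z)=z-n$, on $\{0,\dots,r+1\}$ the function $g$ is strictly decreasing and the function $g(z)+z$ is non-increasing.

\begin{prop}\label{frobenius}
Let $L$ be a linear subspace of $\Mat_{n,p}(\K)$ on which all the minors of size $r+1$ are $Q$-null. If $L$ contains a matrix of rank greater than $r$, then $Q\leq r+1$ and $\dim L\leq g(Q)+1$.
\end{prop}

\begin{proof}
Put $m:=r+1$. We number the rows from $1$ to $n$, and \emph{the columns from $m-p+1$ to $m$}. Let $J:=E_{1,1}+\dots+E_{m,m}$.

\vskip 2mm
\noindent\emph{Step 1: Reduction to a Borel-stable space.}
The subspaces of dimension $\dim L$ on which all the minors of size $m$ are $Q$-null form a closed subset $X$ of the Grassmannian, since on each standard chart the condition is the vanishing of certain coefficients. The set $X$ is stable under equivalence. As $X$ is complete, the union of its members is closed in $\Mat_{n,p}(\K)$. This union contains all the matrices of some rank at least $m$, and hence it contains $J$. So $X_J:=\{L'\in X\mid J\in L'\}$ is non-empty and complete.

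Consider the pairs $(P,P')\in\GL_n(\K)\times\GL_p(\K)$ of upper-triangular matrices whose diagonal blocks indexed by $\{1,\dots,m\}$ coincide. They form a connected solvable group, which acts by $M\mapsto PMP'^{-1}$ and fixes $J$. Such a group has a fixed point on any non-empty complete variety on which it acts \cite[Theorem 10.4]{Borel}. We may therefore assume that $L$ contains $J$ and is stable under this group.

The diagonal pairs fix the $E_{i,i}$ and act on the other $E_{i,j}$ by distinct non-trivial characters. Hence
$$L=L_0\oplus\Vect\bigl(E_{i,j}\mid(i,j)\in\Gamma\bigr),$$
where $J\in L_0\subset\Vect(E_{1,1},\dots,E_{m,m})$ and $\Gamma$ is a set of positions $(i,j)$ with $i\neq j$. Moreover:
\begin{enumerate}[(i)]
\item if $(i,j)\in\Gamma$, $1\leq a<i$ and $a\neq j$, then $(a,j)\in\Gamma$;
\item if $(i,j)\in\Gamma$, $j<b\leq m$ and $b\neq i$, then $(i,b)\in\Gamma$;
\item if $(u+1,u)\in\Gamma$ and $1\leq u<m$, then $(u,u+1)\in\Gamma$.
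\end{enumerate}
These rules come from the transvections $I+E_{a,i}$, $I+E_{j,b}$ and $I+E_{u,u+1}$, each used on every side where both of its indices exist.

\vskip 2mm
\noindent\emph{Step 2: Choice of a minor.}
Call $k\in\{0,\dots,m\}$ a \emph{cut} if $(k+1,k)\notin\Gamma$, which includes the case where this position does not exist. By (i) and (ii), if $k$ is a cut then $L$ vanishes at all the positions $(i,j)$ with $j\leq k<i$.

There is at least one cut. Otherwise the matrices $\sum_{k=0}^{m-1}t_kE_{k+1,k}$ would lie in $L$, and their minor $t_0\cdots t_{m-1}$ is not $Q$-null. Let $k_0<\dots<k_l$ be the cuts, let $S$ be the set of all $i$ such that both $i-1$ and $i$ are cuts, and let $z:=\#S$. Consider the positions
$$(k+1,k)\quad(0\leq k\leq m,\ k\text{ not a cut})\qquad\text{and}\qquad(k_{a-1}+1,k_a)\quad(1\leq a\leq l).$$
There are $m$ of them, in distinct rows and distinct columns. Those of the form $(i,i)$ are given by the $i\in S$. By (iii) and (ii), the others form a subset $\Gamma'$ of $\Gamma$.

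Evaluate the corresponding minor at $M+\sum_{\gamma\in\Gamma'}t_\gamma E_\gamma$, with $M\in L_0$. The coefficient of $\prod_\gamma t_\gamma$ is $\pm h(M)$, where $h(M):=\prod_{i\in S}M_{i,i}$. Hence $h$ is $Q$-null on $L_0$. As $h(J)=1$, we get $Q\leq z\leq r+1$. Let $\nu$ be the rank of the linear forms $M\mapsto M_{i,i}$, for $i\in S$. If $\nu$ independent ones among them are taken as coordinates, then $h$ has degree at most $1+z-\nu$ in each coordinate. Therefore
$$\nu\leq z-Q+1.$$

\noindent\emph{Step 3: Counting.}
We count the positions at which $L$ does not vanish identically. At most $k_0p\leq k_0n$ of them lie in the first $k_0$ rows.

Put $T:=\{k_0+1,\dots,m\}\setminus S$, and let $(i,j)\notin S\times S$ be such a position with $i>k_0$. Then $j>k_0$, so $j\in T$ or $j\in S$. In the second case, $j$ is a cut, so $i<j$ and $i\in T$. As $j-1$ is also a cut, $L$ then vanishes at $(j,i)$, which lies in a column indexed by $T$. Thus the two cases together account for at most $n\,\#T=n(m-k_0-z)$ positions.

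Finally, the $S\times S$ submatrices are upper-triangular, and their diagonals form a space of dimension $\nu$. Altogether,
$$\dim L\leq n(m-z)+\binom z2+\nu\leq g(z)+z-Q+1\leq g(Q)+1.\qedhere$$
\end{proof}

\section{The proofs of the main theorems}\label{proofs}

By Lemma \ref{examples} and a count of parameters, the examples in Theorems \ref{main}, \ref{equality} and \ref{finite} have the stated properties. It remains to prove the upper bounds and to show that the list in Theorem \ref{equality} is complete.

\subsection{Case 1: $\F$ is infinite}\label{infinite}

Let $\calV$ be a rank-$\overline r$ affine space that is not $r$-decomposable, and let $V$ be its $\calZ$-linear span. The condition $\rk M\leq r$ is the vanishing of homogeneous polynomials over $\calZ$, namely of minors of $M$ seen as a $\calZ$-linear map. Given $M_1,\dots,M_s\in\calV$, these polynomials vanish at $\sum t_iM_i$ whenever $t\in\F^s$ and $\sum t_i\neq0$, hence for all $t\in\calZ^s$. So $V$ is a rank-$\overline r$ space that is not $r$-decomposable. Moreover $\dim_\F\calV\leq e\dim_\calZ V$, with equality only if $\calV=V$.

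We may thus assume that $\F=\calZ$ and $\calV=V$. We prove
\begin{equation}\label{goal}
\dim_\F V\leq dn(r-2)+d+2,
\end{equation}
together with the case of equality, by induction on $n+p$, for $\D$ and $\D^{\mathrm{op}}$ simultaneously. Propositions \ref{ranktwo} and \ref{triples} settle the case $r=2$. Let $r\geq3$. There are three possibilities.

\vskip 2mm
\noindent\emph{The restriction $V'$ of $V$ to some hyperplane $H$ is a rank-$\overline{r-1}$ space.}
Then $V'$ is not $(r-1)$-decomposable, and by induction
$$\dim_\F V\leq dn+\dim_\F V'\leq dn+dn(r-3)+d+2.$$
This is \eqref{goal}. If equality holds, then $V$ contains every matrix that vanishes on $H$. Since $n>p-1$, the space $V'$ is then equivalent to $\calW^{(n,p-1,r-1)}$, with $\calW$ as in Theorem \ref{equality}. Hence $V$ is equivalent to $\calW^{(n,p,r)}$.

\vskip 2mm
\noindent\emph{The reduction of $V$ modulo some line is a rank-$\overline{r-1}$ space.}
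If $n=p$, we transpose and use the previous case. If $n>p$, the reduced space is not $(r-1)$-decomposable, and induction gives
$$\dim_\F V\leq dp+d(n-1)(r-3)+d+2.$$
So \eqref{goal} holds strictly.

\vskip 2mm
\noindent\emph{The space $V$ is primitive.}
If $n=r+1$, then \eqref{goal} holds strictly by Proposition \ref{primbound}. Otherwise, the transpose of Lemma \ref{restrict}(a) gives a line $Y$ such that the reduction $V'$ of $V$ modulo $Y$ is not $r$-decomposable. By Lemma \ref{primlemma}(b) and induction,
$$\dim_\F V=\dim_\F V'\leq d\max(n-1,p)(r-2)+d+2,$$
which implies \eqref{goal}. Equality in \eqref{goal} would require that $p=n$ and that $V'$ be equivalent to the transpose of some $\calW^{(n,n-1,r)}$. As $r\geq3$, the space $V'$ would then contain all the maps with image in a certain line of $\D^n/Y$. Their preimages in $V$ would form a space of dimension $dp$, with images in a fixed $2$-dimensional subspace of $\D^n$. This contradicts Lemma \ref{primlemma}(c).

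\vskip 2mm
Theorems \ref{main} and \ref{equality} are now proved for infinite $\F$.

\subsection{Case 2: $\F$ is finite}

Put $q:=\#\F$. Here $\D$ is a finite field, so $e=d$ and $\calA=\Alt_3(\D)$. Let $\K$ be an algebraic closure of $\D$.

We use Alon's Combinatorial Nullstellensatz \cite[Theorem 1.1]{Alon}: if $f\in\K[t_1,\dots,t_s]$ vanishes on a product $S_1\times\dots\times S_s$ of non-empty finite sets, then
\begin{equation}\label{alon}
f=\sum_{i=1}^s f_i\prod_{a\in S_i}(t_i-a)\quad\text{for some polynomials $f_i$ with }\deg f_i\leq\deg f-\#S_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
Write $\calV=N_0+V$, where $V$ is the translation vector space. Let $L$ be the $\K$-span of $V$, and choose a basis $N_1,\dots,N_s$ of $L$ in $V$. It is also a basis of the $\D$-span $\D V$, so $\dim_\F V\leq ds$. We must show that $q\leq r+1$ and $\dim_\F V\leq d\,g(q)+1$.

For each minor $\Delta$ of size $r+1$, the polynomial
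$$f(t):=\Delta(N_0+t_1N_1+\dots+t_sN_s)$$
vanishes on $\F^s$. Its homogeneous part of degree $r+1$ is the restriction of $\Delta$ to $L$.

Assume first that $L$ is a rank-$\overline r$ space. Then $N_0\notin L$ and $\deg f\leq r$. By \eqref{alon}, $f=\sum_i(t_i^q-t_i)f_i$ with $\deg f_i\leq r-q$. Homogenizing in degree $r+1$ gives
$$\Delta(t_0N_0+\dots+t_sN_s)=\sum_{i=1}^s(t_0t_i^q-t_0^qt_i)\,t_0^{r-q}f_i(t/t_0),$$
where each $t_0^{r-q}f_i(t/t_0)$ is a polynomial. So every $\Delta$ is $q$-null on $\K N_0\oplus L$. Proposition \ref{frobenius} yields $q\leq r+1$ and $s\leq g(q)$, whence $\dim_\F V\leq d\,g(q)$.

Assume now that $L$ contains a matrix of rank greater than $r$. Taking the parts of degree $r+1$ in \eqref{alon} shows that every $\Delta$ is $q$-null on $L$. Hence $q\leq r+1$ and
\begin{equation}\label{spanbound}
s\leq g(q)+1.
\end{equation}
Suppose that $\dim_\F V\geq d\,g(q)+2$. Then $s=g(q)+1$, and $V$ has $\F$-codimension at most $d-2$ in $\D V$. So each space $\{\lambda\in\D\mid\lambda N_i\in V\}$ includes a set $S_i$ with $q^2$ elements. As $f$ vanishes on $S_1\times\dots\times S_s$, the same argument shows that every $\Delta$ is $q^2$-null on $L$. Proposition \ref{frobenius} now gives $q^2\leq r+1$ and $s\leq g(q^2)+1<g(q)+1$, a contradiction.
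\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{equality} for finite $\F$]
Let $\calV$ be a rank-$\overline r$ affine space that is not $r$-decomposable. This time, let $L$ be the $\K$-linear span of $\calV$.

Suppose that $L$ contains a matrix of rank greater than $r$. For $q\in\{2,3\}$, Theorem \ref{finite} is exactly the required bound. For $q\geq4$, it gives $n\geq r+1\geq4$ and
$$\dim_\F\calV\leq d\,g(4)+1=dn(r-2)+3d-\bigl(d(n-3)-1\bigr)\leq dn(r-2)+3d.$$
Equality forces $d=1$ and $n=4$, hence $(n,p,r,\#\D)=(4,4,3,4)$.

Suppose now that $L$ is a rank-$\overline r$ space. It is not $r$-decomposable, by Lemma \ref{restrict}(b). Applying Section \ref{infinite} over $\K$, we find
\begin{equation}\label{formal}
\dim_\F\calV\leq d\dim_\K L\leq dn(r-2)+3d.
\end{equation}
This implies the bound of Theorem \ref{main} for every $q$.

If equality holds throughout \eqref{formal}, then $\calV=L\cap\Mat_{n,p}(\D)$. Moreover, after transposing if necessary, $L$ is equivalent over $\K$ to $\Alt_3(\K)^{(n,p,r)}$. We show that this equivalence descends to $\D$. From the model we see that $G:=\{x\in\K^p\mid Lx\neq\K^n\}$ is a subspace of codimension $r-2$, and that $L$ contains every matrix vanishing on $G$. The subspaces $G$, $LG$ and $\bigcap_{M\in L}\Ker M$ are Galois-stable, hence defined over $\D$. In adapted bases over $\D$, we get $\calV=W^{(n,p,r)}$, where $W$ is a $\D$-subspace of $\Mat_3(\D)$ and $\K W$ is equivalent to $\Alt_3(\K)$.

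Since $\Alt_3(\K)$ is stable under congruence, $\K W=P_0\Alt_3(\K)$ for some invertible $P_0$. The inclusion $P\Alt_3(\K)\subset\Alt_3(\K)$ forces $P^Tv\in\K v$ for all $v$, so it holds only for scalar $P$. Therefore the solutions $P\in\Mat_3(\K)$ of $PW\subset\Alt_3(\K)$ form the line $\K P_0^{-1}$. This line is defined by linear equations over $\D$, so it contains an element of $\GL_3(\D)$. Thus $W$ is equivalent to $\Alt_3(\D)=\calA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The stated cardinality is attained by $\Alt_3(\D)^{(n,p,r)}$. Take for $\F$ the prime subfield of $\D$. In characteristic at least $5$, the bound is given by Theorem \ref{main}.

In characteristic $3$, we only have to exclude a subgroup $V$ of dimension $d\,g(3)+1$, where $g(3)=n(r-2)+3$. By \eqref{formal}, its $\K$-span would contain a matrix of rank greater than $r$, and \eqref{spanbound} would give $\dim_\D\D V=g(3)+1$. So $V$ would have $\F$-codimension $d-1$ in $\D V$, and it would contain a non-zero element of every $\D$-line of $\D V$. Then $\D V$ would be a rank-$\overline r$ space that is not $r$-decomposable. Since $\#\D\geq9$, this contradicts Theorem \ref{main} applied with $\F=\D$.
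\end{proof}

\end{document}
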